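\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\bv}{\mathbf v}
\newcommand{\br}{\mathbf r}
\newcommand{\bt}{\mathbf t}
\newcommand{\HH}{\mathrm H}

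\begin{document}

\title[Order $5$ obstructions from a norm identity]{Order $5$ obstructions to the integral Hasse principle from a norm identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without machine computation, of Lyczak's theorems on order $5$ Brauer--Manin obstructions on log K3 surfaces. One argument covers tame and wild ramification, and it applies to every cyclic quintic field.
\end{abstract}

\maketitle

\section*{Introduction}

Lyczak \cite{Lyczak} found two families of affine surfaces in which the integral Hasse principle fails because of a Brauer class of order $5$. The surfaces are complements of hyperplane sections in a quintic del Pezzo surface. His proofs rely on computer algebra for the integral models and for the local invariants at the ramified primes. The purpose of this paper is to derive the same theorems by hand, from two coordinate charts and one norm identity.

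\subsection*{Main results}

We prove the three theorems in the introduction of \cite{Lyczak}. The first determines the algebraic Brauer group. The \textit{splitting field} of a del Pezzo surface is the field of definition of all its $-1$-curves.

\begin{thm}\label{thm:A}
Let $X/\Q$ be a del Pezzo surface of degree $5$, let $C$ be a geometrically irreducible anticanonical divisor, and put $U=X\setminus C$. Then $\Br_1U/\Br\Q$ is cyclic of order $5$ if the splitting field of $X$ is a cyclic quintic field, and is trivial otherwise. Every cyclic quintic field is the splitting field of exactly one such $X$, up to isomorphism.
\end{thm}

The second concerns the subscheme of $\PP^5_\Z$ defined by Lyczak's five quadrics
\begin{align*}
Q_1={}&u_0u_3+22u_0u_4+121u_0u_5-u_1^2-121u_1u_3+2662u_1u_4-36355u_2u_4-9306u_2u_5\\
&+10494u_3u_4-242u_3u_5-215501u_4^2+68123u_4u_5-13794u_5^2,\\
Q_2={}&u_0u_4+11u_0u_5-u_1u_2-11u_1u_3+242u_1u_4-3223u_2u_4-847u_2u_5\\
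&+902u_3u_4-11u_3u_5-19272u_4^2+6413u_4u_5-1331u_5^2,\\
Q_3={}&u_0u_5-u_1u_3+22u_1u_4-u_2^2-286u_2u_4-77u_2u_5+77u_3u_4\\
&-1694u_4^2+572u_4u_5-121u_5^2,\\
Q_4={}&u_1u_4-u_2u_3-11u_2u_4-77u_4^2+55u_4u_5-11u_5^2,\\
Q_5={}&u_1u_5-u_2u_4-11u_2u_5-u_3^2+11u_3u_4-44u_4^2.
\end{align*}
Given $\cX\subseteq\PP^5_\Z$, we let $h$ range over the integral linear forms which cut out a geometrically irreducible curve $C_h$ on $\cX_\Q$, and we put $\cU_h=\cX\setminus\{h=0\}$.

\begin{thm}\label{thm:B}
Let $\cX\subseteq\PP^5_\Z$ be defined by $Q_1,\dots,Q_5$.
\begin{enumerate}
\item $\cX$ is flat and proper over $\Z$, and $\cX_\Q$ is the quintic del Pezzo surface with splitting field $\Q(\zeta_{11}+\zeta_{11}^{-1})$.
\item The class of $h$ modulo $11$ determines whether $\cU_h$ has an algebraic Brauer--Manin obstruction to the integral Hasse principle.
\item For some $h$, and so for a residue class modulo $11$, there is such an obstruction of order $5$.
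\end{enumerate}
\end{thm}

\begin{thm}\label{thm:C}
The quintic del Pezzo surface whose splitting field is the quintic subfield of $\Q(\zeta_{25})$ has a flat model $\cX\subseteq\PP^5_\Z$ for which statements \textup{(2)} and \textup{(3)} hold with $25$ in place of $11$.
\end{thm}

As in \cite[Theorem~4.7]{Lyczak}, the statements about residue classes compare those $\cU_h$ which are everywhere locally soluble, since local solubility is a separate condition (see Proposition~\ref{prop:count}). We deduce Theorems~\ref{thm:B} and~\ref{thm:C} from Theorem~\ref{thm:main}, which treats an arbitrary cyclic quintic field with its conductor as the modulus.

\subsection*{Earlier work}

The integral Brauer--Manin obstruction is due to Colliot-Th\'el\`ene and Xu \cite{CTXu}. For log K3 surfaces it was studied by Harpaz \cite{Harpaz} and by Jahnel and Schindler \cite{JS}, among others. Bright and Lyczak \cite{BL} computed the possible algebraic Brauer groups of anticanonical complements in del Pezzo surfaces, and the vanishing in Theorem~\ref{thm:A} is quoted in \cite{Lyczak} from that computation. The only earlier treatments of the order $5$ examples known to us are \cite{Lyczak} and the thesis \cite{thesis}, which describes the bad fibres by a theory of singular del Pezzo surfaces.

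We keep several of Lyczak's ideas: varying $h$ on a fixed model, the cyclic algebra attached to a pentagon of conjugate lines, and the absence of points on this pentagon modulo an inert prime. The residue classes that we use for (3) are among those he found. The construction of a del Pezzo surface from a quintic polynomial, through plane quintics with five double points, is in \cite{GHPS}. The description of these surfaces as linear sections of $\Gr(2,5)$ is classical, and the shape of our equations is the standard example of Kustin--Miller unprojection \cite{KM}. The rank $5$ permutation module in Section~\ref{sec:galois} is familiar from Skorobogatov's work \cite{Sko}.

\subsection*{The simplifications}

First, we do not compute the invariant maps at the ramified primes in order to prove (2). The Brauer classes for $h$ and $h'$ differ by the cyclic algebra of $h'/h$, and this function takes values congruent to $1$ modulo the conductor. This removes the analysis of the singular fibres, the computer searches over $\F_{11}$ and $\F_5$, and the separate argument for wild ramification.

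Second, we write the model in closed form in the coefficients of a quintic polynomial. Flatness and the generic fibre can then be read from two charts, without a Gr\"obner basis. The norm identity of Lemma~\ref{lem:norm} supplies the arithmetic information, and no closed fibre has to be identified as a del Pezzo surface.

Third, Shapiro's lemma gives the Brauer group for all Galois actions at once.

\subsection*{Outline}

Section~\ref{sec:prelim} states the standard facts we use, and Section~\ref{sec:galois} computes the Brauer group. The model is built in Section~\ref{sec:model} and the obstruction in Section~\ref{sec:family}. Section~\ref{sec:examples} specialises to the conductors $11$ and $25$.

\subsection*{Notation and conventions}

We write $\Gamma=\Gal(\bar\Q/\Q)$, and $\bar V$ for the base change of a $\Q$-variety $V$ to $\bar\Q$. A $\Z_\ell$-point $P$ of projective space is always represented by a primitive vector. Thus $P\in\cX(\Z_\ell)$ lies in $\cU_h(\Z_\ell)$ exactly when $h(P)$ is a unit. Numbered references to \cite{Lyczak} follow the arXiv version.

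\section{Preliminaries}\label{sec:prelim}

\subsection{Del Pezzo surfaces of degree $5$}\label{ss:dp}

If $X/\Q$ is such a surface, then $\bar X$ is the blowup of the plane in four points \cite{Manin}. The group $\Pic\bar X$ is free on the class $L_0$ of a line and the exceptional classes $L_1,\dots,L_4$, and $-K_X=3L_0-L_1-\dots-L_4$. The $-1$-curves have classes $L_i$ and $L_0-L_i-L_j$ for distinct $i,j\geq1$. So the splitting field is the field cut out by the action of $\Gamma$ on $\Pic\bar X$. The symmetry group of the configuration of $-1$-curves is $S_5$, and the resulting homomorphism $\Gamma\to S_5$, taken up to conjugacy, determines $X$ \cite[Theorem~3.1.3]{Sko}.

\subsection{Brauer groups}\label{ss:br}

We refer to \cite{CTS} for the following. Let $V/\Q$ be smooth and geometrically integral, and let $\Br_1V=\ker(\Br V\to\Br\bar V)$. If all units on $\bar V$ are constant, then $\Br_1V/\Br\Q\cong\HH^1(\Gamma,\Pic\bar V)$. The group $\Br V$ is the subgroup of $\Br\Q(V)$ on which the residues along all prime divisors of $V$ vanish.

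Let $\chi\colon\Gamma\to\Q/\Z$ be a character cutting out a field $K$. The cyclic algebra $(\phi,\chi)\in\Br\Q(V)$ depends homomorphically on $\phi\in\Q(V)^\times$, is split by $K$, and vanishes if $\phi$ is a norm from $K(V)$. Its residue along a prime divisor $D$ is, up to sign, the restriction of $\ord_D(\phi)\chi$ to $\Q(D)$.

\subsection{The Brauer--Manin obstruction}\label{ss:bm}

Let $\cU/\Z$ have generic fibre $U$. It is \textit{everywhere locally soluble} if $U(\mathbb R)\times\prod_\ell\cU(\Z_\ell)$ is non-empty. In that case $\cA\in\Br U$ \textit{obstructs the integral Hasse principle} if $\sum_v\inv_v\cA(P_v)\neq0$ for every $(P_v)$ in this product. Reciprocity then gives $\cU(\Z)=\emptyset$. The \textit{order} of the obstruction is that of $\cA$ modulo $\Br\Q$. If $\cA$ generates $\Br_1U/\Br\Q$, then there is an algebraic obstruction exactly when $\cA$ obstructs.

Let $N$ be the conductor of $\chi$, and put $\chi_\ell(t)=\inv_\ell(t,\chi)$ for $t\in\Q_\ell^\times$. We need two facts from class field theory \cite[Chapters~VI and~VII]{CF}.
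\begin{itemize}
\item[(a)] $\chi_\ell$ vanishes on units congruent to $1$ modulo $N\Z_\ell$. In particular it vanishes on all units if $\ell\nmid N$.
\item[(b)] The character $\psi(n)=\sum_{p\mid N}\chi_p(n)$ of $(\Z/N\Z)^\times=\Gal(\Q(\zeta_N)/\Q)$ equals $\chi$ up to sign.
\end{itemize}

\section{The Galois action on conic classes}\label{sec:galois}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The sums of two distinct $-1$-curves which meet give exactly five classes,
\[
M_i=L_0-L_i\quad(1\leq i\leq4),\qquad M_5=2L_0-L_1-L_2-L_3-L_4.
\]
So $\Gamma$ permutes the $M_i$. Their sum is $-2K_X$, and together with $K_X$ they generate $\Pic\bar X$, because $L_0=-K_X-M_5$. In particular this permutation action cuts out the splitting field.

Since $K_X^2=5$, the class $K_X$ is primitive and $C$ is reduced. Hence $\bar U$ has only constant units, and $\Pic\bar U=\Pic\bar X/\Z K_X$ is free of rank $4$. It is generated by the $M_i$, whose sum is zero in it. Comparing ranks gives an exact sequence
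\[
0\to\Z\xrightarrow{(1,\dots,1)}\bigoplus_{i=1}^5\Z M_i\to\Pic\bar U\to0.
\]
The middle term is a permutation module, so its $\HH^1$ vanishes. Also $\HH^2(\Gamma,\Z)=\Hom(\Gamma,\Q/\Z)$. By Shapiro's lemma, $\HH^1(\Gamma,\Pic\bar U)$ is therefore the group of characters of $\Gamma$ which vanish on the stabiliser of every $M_i$.

The order of such a character divides the length of each orbit, so it divides $5$. If the character is non-zero, there is thus a single orbit and every stabiliser equals its kernel. The splitting field is then cyclic of degree $5$. Conversely, if the splitting field $K$ is cyclic of degree $5$, then $\Gamma$ acts through a $5$-cycle and the group in question is $\Hom(\Gal(K/\Q),\Q/\Z)\cong\Z/5\Z$.

All $5$-cycles in $S_5$ are conjugate, so $K$ determines $X$ by \S\ref{ss:dp}. Existence is shown in Proposition~\ref{prop:model} below.
\end{proof}

\section{A model over the integers}\label{sec:model}

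Fix a cyclic quintic field $K$ and a generator $\sigma$ of its Galois group. Choose a generator $\alpha\in\mathcal O_K$ of $K$ such that
\begin{equation}\label{eq:alpha}
\alpha\notin\Z+\ell\mathcal O_K\quad\text{for every prime $\ell$ inert in $K$.}
\end{equation}
For instance, take the second member of an integral basis beginning with $1$. Put $\alpha_i=\sigma^i\alpha$ for $i\in\Z/5\Z$, and write
\[
m(s)=\prod_i(s-\alpha_i)=s^5-as^4+bs^3-cs^2+ds-e.
\]

\begin{dfn}\label{dfn:model}
On $\PP^5_\Z$ with coordinates $(w:B:A:x:y:z)$ consider the vectors
\[
\bv=(x,y,z),\qquad\br=(x-ay,\ A+by,\ -B),\qquad\bt=(-A,\ B-cy,\ dy-ez).
\]
Let $\cX$ be the subscheme defined by the five quadratic equations
\begin{equation}\label{eq:model}
\br\cdot\bv=0,\qquad\bt\cdot\bv=0,\qquad w\bv=\br\times\bt.
\end{equation}
Let $X$ be its generic fibre, and let $O=(1:0:0:0:0:0)\in\cX(\Z)$.
\end{dfn}

With $F=x^2-axy+by^2$ and $G=cy^2-dyz+ez^2$, the first two equations read
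\begin{equation}\label{eq:linear}
zB-yA=F,\qquad yB-xA=G.
\end{equation}
They are linear in $A$ and $B$, and they give
\[
qA=f,\quad qB=g,\qquad\text{where}\quad q=xz-y^2,\quad f=yF-zG,\quad g=xF-yG.
\]
For a form $\phi\in\Z[x,y,z]$ let $\phi^*=\phi(s^2,s,1)$ be its restriction to the conic $q=0$. Then $\phi^*=0$ if and only if $q$ divides $\phi$ in $\Z[x,y,z]$. The coefficients above were arranged so that
\[
f^*=m,\qquad g^*=sm.
\]

\subsection{Charts of the model}

\begin{lem}\label{lem:charts}
The complement of $O$ in $\cX$ is covered by the open subschemes $\{q\neq0\}$ and $\{z\neq0\}$. The first is mapped isomorphically by $(x:y:z)$ onto $\PP^2_\Z\setminus\{q=0\}$. The second, on setting $z=1$, is $\Spec\Z[y,q,T]/(qT-m(y))$.
\end{lem}

\begin{proof}
At a point with $q=z=0$ we have $y=0$, and then $x=0$ by \eqref{eq:linear}. Now $0=\br\times\bt=(B^2,AB,A^2)$, so the point lies on $O$.

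The first two equations of \eqref{eq:model} imply $\bv\times(\br\times\bt)=(\bv\cdot\bt)\br-(\bv\cdot\br)\bt=0$. So wherever a coordinate of $\bv$ is invertible, the last three equations do nothing but determine $w$, and only \eqref{eq:linear} remains. Where $q$ is invertible, \eqref{eq:linear} has the unique solution $A=f/q$, $B=g/q$. Where $z=1$, its first equation determines $B$ and its second becomes $qA=f$. Substituting $x=q+y^2$ gives $f=m(y)+qf_1$ with $f_1\in\Z[y,q]$. Take $T=A-f_1$.
\end{proof}

In particular the divisor $D$ of $q$ on $X$ is prime. Away from $O$ it is $\Spec\Q[y,T]/(m(y))\cong\mathbb A^1_K$.

\begin{prop}\label{prop:model}
The scheme $\cX$ is flat and proper over $\Z$, and $X$ is an anticanonically embedded del Pezzo surface of degree $5$ with splitting field $K$.
\end{prop}

\begin{proof}
The equations \eqref{eq:model} are the Pl\"ucker relations of $\Gr(2,5)\subseteq\PP^9_\Z$ for
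\[
p_{12}=w,\quad(p_{13},p_{14},p_{15})=\br,\quad(p_{23},p_{24},p_{25})=\bt,\quad(p_{45},-p_{35},p_{34})=\bv.
\]
These ten forms span all integral linear forms on $\PP^5_\Z$. So $\cX$ is cut out by four linear equations in $\Gr(2,5)$, which is smooth over $\Z$ of relative dimension $6$. By Lemma~\ref{lem:charts} the fibres of $\cX$ have dimension $2$. The four equations thus form a regular sequence on each fibre, and this implies flatness \cite[Corollary to Theorem~22.5]{Matsumura}.

Both charts of $X$ are smooth, since $m$ is separable. The surface is also smooth at $O$, where the equations $w\bv=\br\times\bt$ confine the tangent space to the plane $x=y=z=0$. As a complete intersection of ample divisors, $X$ is geometrically connected. The Grassmannian has degree $5$ and canonical bundle $\mathcal O(-5)$. Hence $X$ has degree $5$, and $\omega_X=\mathcal O(-1)$ by adjunction.

Finally, $\bar X\setminus\bar D$ is the complement of a plane conic, so its Picard group is finite. The five components of $\bar D$ therefore span the five-dimensional space $\Pic\bar X\otimes\Q$, and are a basis of it. The group $\Gamma$ permutes them as it permutes the roots of $m$, so the splitting field is $K$.
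\end{proof}

\subsection{The norm identity}

The points $P_i=(\alpha_i^2:\alpha_i:1)$ lie on the conic $q=0$. The chord through $P_i$ and $P_{i+1}$ is defined by
\[
\lambda_i=x-(\alpha_i+\alpha_{i+1})y+\alpha_i\alpha_{i+1}z.
\]
Let $\Lambda=\prod_i\lambda_i\in\Z[x,y,z]$. This is the norm of $\lambda_0$.

\begin{lem}\label{lem:norm}
There is an integral linear form $l$ on $\PP^5$ such that $l(O)=1$ and
\[
q^2l=\Lambda\quad\text{on $X$.}
\]
\end{lem}

\begin{proof}
It suffices to work on the dense chart $q\neq0$, where all coordinates lie in $\Z[x,y,z,q^{-1}]$. The element $W=q^2w$ satisfies $W\bv=q\br\times q\bt$. The entries of $q\br$ and $q\bt$ lie in the ideal $I=(q,f,g)$ of $\Z[x,y,z]$, which vanishes at every $P_i$. So $xW$ and $zW$ lie in $I^2$. As $x$ and $z$ are coprime, $W$ is an integral quintic form, and it is singular at every $P_i$. The third coordinate of the cross product gives $zW\equiv f^2\bmod q$, so $W^*=m^2$.

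The quintic $\Lambda$ is also singular at every $P_i$, and $\Lambda^*=m^2$ because $\lambda_i^*=(s-\alpha_i)(s-\alpha_{i+1})$. Hence $\Lambda-W=q\gamma$ for an integral cubic $\gamma$. The conic is smooth, so $\gamma$ vanishes at every $P_i$. Since $m$ is monic and $\deg\gamma^*\leq6$, we get $\gamma^*=(n_0+n_1s)m$ with $n_0,n_1\in\Z$. Thus $\gamma=n_0f+n_1g+q\mu$ for a linear form $\mu\in\Z[x,y,z]$, and
\[
\Lambda=W+q\gamma=q^2(w+n_0A+n_1B+\mu).\qedhere
\]
\end{proof}

\section{A family of log K3 surfaces}\label{sec:family}

We keep the model $\cX$ and the form $l$. Let $\chi$ be a character cutting out $K$, and let $N$ and $\psi$ be as in \S\ref{ss:bm}. For $h$ with $C_h$ geometrically irreducible, put $U_h=X\setminus C_h$ and
\[
\cA_h=(l/h,\chi)\in\Br\Q(X).
\]

\begin{lem}\label{lem:generator}
The class $\cA_h$ lies in $\Br_1U_h$ and generates $\Br_1U_h/\Br\Q\cong\Z/5\Z$.
\end{lem}

\begin{proof}
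By Lemma~\ref{lem:norm}, $(q/h^2)^2(l/h)$ is the norm of $\lambda_0/h$. So $\cA_h=-2(q/h^2,\chi)$. The divisor of $q/h^2$ is $D-2C_h$. The residue along $D$ vanishes because $\Q(D)$ contains $K$, and hence $\cA_h\in\Br_1U_h$. The residue along $C_h$ is $\pm4\chi$, which is non-zero because $C_h$ is geometrically integral. So $\cA_h$ is not constant, and Theorem~\ref{thm:A} shows that it is a generator.
\end{proof}

\begin{lem}\label{lem:unramified}
The invariant of $\cA_h$ vanishes on $U_h(\mathbb R)$, and on $\cU_h(\Z_\ell)$ for all $\ell\nmid N$.
\end{lem}

\begin{proof}
Since $K$ splits $\cA_h$, this is clear at the real place and at the primes which split completely. Every other prime $\ell\nmid N$ is inert. By \S\ref{ss:bm}(a) it is enough to show that $l(P)$ is then a unit for every $P\in\cX(\Z_\ell)$.

Suppose it is not. Then $P$ does not reduce to $O$, so $(x:y:z)$ reduces to a point of $\PP^2(\F_\ell)$. By Lemma~\ref{lem:norm} this point lies on one of the chords $\lambda_i=0$ over $\mathcal O_K/\ell=\F_{\ell^5}$. By conjugation it lies on all of them. By \eqref{eq:alpha} the reductions of the $P_i$ are five distinct points of a smooth conic, none defined over $\F_\ell$. But then the chords $\lambda_0=0$ and $\lambda_1=0$ meet only in the reduction of $P_1$, a contradiction.
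\end{proof}

\begin{thm}\label{thm:main}
\leavevmode
\begin{enumerate}
\item Let $h\equiv h'\bmod N$, with $\cU_h$ and $\cU_{h'}$ everywhere locally soluble. Then $\cU_h$ has an algebraic obstruction to the integral Hasse principle if and only if $\cU_{h'}$ has one.
\item Let $n$ be an integer prime to $N$ with $\psi(n)\neq0$. Every everywhere locally soluble $\cU_h$ with $h\equiv nl\bmod N$ has an algebraic obstruction of order $5$. Such $h$ exist, even with $C_h$ smooth.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:generator} and~\ref{lem:unramified}, only the invariants of $\cA_h$ at the primes $p\mid N$ matter.

(1) For $p\mid N$ we have $\cU_h(\Z_p)=\cU_{h'}(\Z_p)$. At any point $P$ of this set, $h'(P)/h(P)\equiv1\bmod N\Z_p$. On $U_h\cap U_{h'}$ we have $\cA_h-\cA_{h'}=(h'/h,\chi)$. So $\inv_p\cA_h(P)=\inv_p\cA_{h'}(P)$ by \S\ref{ss:bm}(a).

(2) For $p\mid N$ and $P\in\cU_h(\Z_p)$ we have $l(P)/h(P)\equiv n^{-1}\bmod N\Z_p$, so $\inv_p\cA_h(P)=-\chi_p(n)$. The invariants at any integral adelic point therefore add up to $-\psi(n)\neq0$.

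For existence, let $O'\in\cX(\Z)$ be the point with $(x,y,z)=(1,0,1)$, where $q=1$. Consider the forms
\[
h=nl+Nz+nNk,
\]
with $k$ an integral linear form vanishing at $O$. The integers $h(O)=n$ and $h(O')\equiv N\bmod n$ are coprime. So at each place one of $O$ and $O'$ is a local point of $\cU_h$. As $k$ varies these hyperplanes are Zariski dense in the dual projective space. By Bertini's theorem we may take $C_h$ smooth and geometrically irreducible.
\end{proof}

\section{Explicit examples with conductors $11$ and $25$}\label{sec:examples}

For the quintic fields of conductor $11$ and $25$ we have $\psi(2)\neq0$, since $2$ is a primitive root for both moduli.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Proposition~\ref{prop:model} and Theorem~\ref{thm:main} to the quintic subfield of $\Q(\zeta_{25})$, with $N=25$ and $n=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
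Take $\alpha=2-\zeta_{11}-\zeta_{11}^{-1}$. Then $\mathcal O_K=\Z[\alpha]$, so \eqref{eq:alpha} holds, and
\[
m=s^5-11s^4+44s^3-77s^2+55s-11.
\]
By Proposition~\ref{prop:model} and Theorem~\ref{thm:main}, it remains to match \eqref{eq:model} with the $Q_i$. Make the unimodular substitution
\[
w=u_0-77u_2-33u_4,\qquad B=u_1-11u_2,\qquad(A,x,y,z)=(u_2,u_3,u_4,u_5).
\]
Then $\br\cdot\bv=-Q_5$ and $\bt\cdot\bv=Q_4$, and the coordinates of $w\bv-\br\times\bt$ are
\begin{align*}
R_1={}&u_0u_3-u_1^2+22u_1u_2+77u_1u_4-121u_2^2-77u_2u_3-902u_2u_4+11u_2u_5\\
&-33u_3u_4-2420u_4^2+484u_4u_5,\\
R_2={}&u_0u_4-u_1u_2+11u_2^2-77u_2u_4+55u_3u_4-11u_3u_5-638u_4^2+121u_4u_5,\\
R_3={}&u_0u_5-u_1u_3+11u_1u_4-u_2^2+11u_2u_3-165u_2u_4-77u_2u_5\\
&+77u_3u_4-847u_4^2-33u_4u_5.
\end{align*}
Comparing coefficients gives
\[
Q_3=R_3+11Q_4,\qquad Q_2=R_2+11Q_3,\qquad Q_1=R_1+22R_2+121Q_3-77Q_4.
\]
So the two systems generate the same ideal over $\Z$.
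\end{proof}

The three theorems are now proved. The same coordinates also give, by hand, Lyczak's finer results for conductor $11$ \cite[Lemma~4.2 and Theorem~4.7]{Lyczak}.

\begin{prop}\label{prop:count}
Let $\cX$ be as in Theorem~\ref{thm:B} and let $h=\sum h_iu_i$ be primitive.
\begin{enumerate}
\item $\cU_h$ is everywhere locally soluble if and only if $h\not\equiv u_2+u_5\bmod2$.
\item In that case there is an algebraic obstruction if and only if $11$ divides $h_2$, $h_4$ and $h_5$, and $h_0+h_1B+h_3B^2\neq\pm1$ for all $B\in\F_{11}$. Exactly $228$ non-zero classes modulo $11$ satisfy this condition.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Real points clearly exist. If $\cU_h(\Z_\ell)$ is empty, then $h$ vanishes modulo $\ell$ at $O$ and at all $\F_\ell$-points with $q\neq0$, since these lift. So $h\bmod\ell$ is a form in $(B,A,x,y,z)$ which vanishes on the vectors
\[
(-\xi^3+11\xi^2-44\xi+77,\ -\xi^2+11\xi-44,\ \xi,\ 1,\ 0)\quad(\xi\in\F_\ell),\qquad(1,\mp11,\pm1,0,1).
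\]
For $\ell\geq5$ these span $\F_\ell^5$, by Vandermonde's determinant. They also do so for $\ell=3$: the first three span the subspace $z=B-A-x-y=0$, and the last two are independent modulo it. Hence $\ell=2$. As $m$ has no root modulo $2$, Lemma~\ref{lem:charts} shows that $\cX(\F_2)$ consists of $O$ and the four points with $q\neq0$. Their vectors are $(1,0,0,1,0)$, $(1,0,1,1,0)$, $(1,1,1,0,1)$ and $(1,1,0,1,1)$. The only non-zero form vanishing at all five points is $A+z=u_2+u_5$.

(2) We work modulo $11$, where $m=s^5$. In the proof of Lemma~\ref{lem:norm} we then have $\Lambda=x^5$ and $xW=g^2=x^6$. So $\gamma=0$ and $l=w=u_0$. By \eqref{eq:model} the fibre consists of the line $u_0=\dots=u_3=0$ and the affine plane of points
\[
(1:B:A:B^2:AB:B^3+A^2).
\]
The points of this plane are smooth, so they lift to $\Z_{11}$. Let $\phi(B,A)$ be the restriction of $h$ to the plane. At a lift of a point with $\phi\neq0$ the invariant is $-\psi(\phi)$, which vanishes exactly when $\phi=\pm1$.

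If $h_5\neq0$, then $\phi=1$ is a Weierstrass cubic. It has an affine $\F_{11}$-point, by Hasse's bound if it is smooth and at its singularity otherwise. If $h_5=0$ and $(h_2,h_4)\neq(0,0)$, we can solve $\phi=1$ for $A$ after a suitable choice of $B$. In the remaining case $h$ vanishes on the line and $\phi=h_0+h_1B+h_3B^2$. This proves the criterion.

Eight non-zero constants omit the values $\pm1$, and no linear polynomial does. A quadratic $h_3(B-\rho)^2+\kappa$ omits them when $(1-\kappa)/h_3$ and $(-1-\kappa)/h_3$ are both non-squares. Each ordered pair of distinct non-squares arises from exactly one $(h_3,\kappa)$, and $\rho$ is free. The total is $8+5\cdot4\cdot11=228$.
\end{proof}

\begin{remark}
A concrete example is $h=2u_0+11u_5$. To see that $C_h$ is geometrically irreducible, reduce modulo $2$. By Lemma~\ref{lem:charts} the curve $z=0$ consists of $O$ and a reduced affine line, so it cannot be the specialisation of a curve with two components.

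The form $u_1-6u_3$, given as an example in Theorem~4.6 of the arXiv version of \cite{Lyczak}, does not satisfy the criterion, since $B-6B^2=-1$ at $B=6$. The class of $u_1+4u_3$ does.
\end{remark}

\end{document}
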